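\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\phi=\varphi
\let\p\partial
\let\lle=\preccurlyeq
\newcommand{\llc}{\mathrel{\prec\!\!\!\prec}}
\def\R{\mathbb R}
\def\Leg{\mathrm{Leg}}
\def\Jet{{\mathcal J}}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{An elementary approach to the interval topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hausdorff theorems of Chernov and Nemirovski for the interval topology
on Legendrian submanifolds are given a short self-contained proof.
Generating functions and their minimax invariants are replaced by a saddle
point of an explicit discrete action.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda$ be a closed Legendrian submanifold of a co-oriented contact
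manifold $(Y,\ker\alpha)$, and let $\Leg(\Lambda)$ be its Legendrian isotopy
class. Write $a\llc b$ when $b$ can be reached from $a$ by a positive
Legendrian isotopy. Chernov and Nemirovski~\cite{ChNe3} defined the
{\it interval topology\/} on $\Leg(\Lambda)$ as the topology generated by
the sets
$$
(a,b)=\{z\in\Leg(\Lambda)\mid a\llc z\llc b\}.
$$
They proved that it is Hausdorff when $\Lambda$ is the zero section of
$\Jet^1(L)$ for a closed manifold $L$, and when $\Lambda$ is a fibre of
$ST^*M$ for a manifold $M$ covered by an open subset of $\R^n$, $n\ge 2$
\cite[Theorems 3.3 and 3.11]{ChNe3}. This note proves both results from
first principles, see Theorems~\ref{ThmJet} and~\ref{ThmFibre}.

The original argument rests on Chekanov's existence theorem for generating
functions~\cite{Che1}, the Viterbo--Th\'eret uniqueness
theorem~\cite{Vi,Th}, and the monotonicity and non-degeneracy of a pair of
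homological minimax invariants. Nakamura~\cite{Na} and, independently,
Allais and Arlove~\cite{AlAr} later showed that the Hausdorff property is a
general consequence of orderability. This gives a second proof, whose hard
part is the orderability of the two classes. That was established
in~\cite{CFP,ChNe1}, again by means of Chekanov's theorem and the
monotonicity of minimax invariants.

None of these results is used below. We first observe that a failure of the
Hausdorff axiom yields a non-negative isotopy between two $1$-jet graphs
whose functions are not in the right order. To exclude it, we discretise the
action of a Hamiltonian $H\ge 0$ by Euler's method. The outcome is a fixed
quadratic form plus a bounded {\it non-negative\/} term, so it has a critical
point with non-negative value. As the step tends to zero, these critical
points accumulate at a trajectory of $H$ that gives the required inequality.
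There is no need to construct a generating function for any Legendrian or to
follow a critical value along an isotopy, and the only topological input is
that a sphere is not contractible.

The ingredients have classical sources. The discrete action is a form of
Herglotz's variational principle, cf.~\cite{VBS}. It has the same shape as
the generating families produced by Chaperon's broken geodesics
method~\cite{Cha1,Cha2}, see the explicit formulas in~\cite{Ca}; here the
Hamiltonian itself takes the place of the generating functions of its
short-time maps. The critical point is found by the argument of Rabinowitz's
saddle point theorem~\cite{Ra}, and the reduction to a Euclidean base is
Chekanov's embedding trick, cf.~\cite{Br}. Moving one of two inseparable
Legendrians while fixing the other is the idea behind Chekanov's
dichotomy~\cite{Che2}; for its contact relatives, see \cite{RoZh,Na}
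and~\cite[Proposition~2.7]{ChNe3}.

\subsection*{Organisation of the paper}
Section~\ref{Soft} reduces the problem to one about graphs.
Section~\ref{Rigid} contains the variational argument and the proofs of the
two theorems.

\subsection*{Conventions}
Everything is smooth, isotopies are parametrised by $[0,1]$, and
contactomorphisms respect co-orientations.

\section{Non-negative isotopies and intervals}
\label{Soft}

\subsection{Isotopies and Hamiltonians}
A Legendrian isotopy with a parametrisation $\ell_t:\Lambda_0\to\Lambda_t$ is
{\it non-negative\/} if $\alpha(\dot\ell_t)\ge 0$ and {\it positive\/} if
$\alpha(\dot\ell_t)>0$. We write $a\lle b$ if a non-negative isotopy leads
from $a$ to $b$. Contactomorphisms preserve both $\llc$ and $\lle$, and
$a\llc b$ implies $a\lle b$. The relation $\lle$ is transitive, since two
isotopies can be slowed to a halt at their junction.

The contact vector field $X_H$ of a Hamiltonian $H$ is determined by
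$\alpha(X_H)=H$ and $d\alpha(X_H,v)=-dH(v)$ for $v\in\ker\alpha$. On a
$1$-jet bundle with the contact form $du-p\,dx$, its trajectories are given
in any canonical coordinates by
\begin{equation}
\label{Ham}
\dot x=-H_p,\qquad \dot p=H_x+H_u\,p,\qquad \dot u=H-\langle p,H_p\rangle.
\end{equation}
The graph of the $1$-jet of a function $f$ is denoted by $\Lambda^f$. In
particular, $\Lambda^0$ is the zero section.

We recall the isotopy extension theorem, cf.~\cite[Theorem~2.6.2]{Ge},
keeping track of the sign of the Hamiltonian.

\begin{lem}
\label{Ext}
For every isotopy $\{\Lambda_t\}$ of closed Legendrian submanifolds, there
is a compactly supported Hamiltonian $K_t$ whose flow takes $\Lambda_0$
to~$\Lambda_t$. If the isotopy is non-negative, one can take $K_t\ge 0$.
\end{lem}

\begin{proof}
The formula $K_t\circ\ell_t=\alpha(\dot\ell_t)$ defines $K$ on the compact
submanifold $\bigcup_t\{t\}\times\Lambda_t$ of $[0,1]\times Y$. Extend it by
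a partition of unity, which can be done preserving non-negativity.
Differentiating $\ell_t^*\alpha=0$ gives $d\alpha(\dot\ell_t,v)=-dK_t(v)$
for $v\in T\Lambda_t$. Thus $X_{K_t}-\dot\ell_t$ lies in $\ker\alpha$ and is
$d\alpha$-orthogonal to $T\Lambda_t$. It is therefore tangent
to~$\Lambda_t$, and the claim follows.
\end{proof}

\subsection{Inseparable Legendrians}
Let a neighbourhood of a closed Legendrian $\Lambda\subset Y$ be identified
by a contactomorphism with an open set $W\subset\Jet^1(\Lambda)$ so that
$\Lambda$ becomes the zero section. Graphs contained in $W$ may then be
viewed as Legendrians in~$Y$.

\begin{lem}
\label{Dent}
If the interval topology on $\Leg(\Lambda)$ is not Hausdorff, then there is
a function $f\le 0$ on $\Lambda$ such that $f\not\equiv 0$,
$\Lambda^{tf}\subset W$ for $0\le t\le 1$, and
$$
\Lambda^{-\eps}\lle\Lambda^f\quad\text{in }Y
$$
for all sufficiently small $\eps>0$.
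\end{lem}

\begin{proof}
Contactomorphisms permute intervals and, by Lemma~\ref{Ext}, can take any
element of $\Leg(\Lambda)$ to $\Lambda$. So some $\Lambda'\ne\Lambda$ cannot
be separated from $\Lambda$ itself. Rescale $\alpha$ to be standard near
$\Lambda$, and let $\tau_s$ be the flow of a compactly supported Hamiltonian
equal to $1$ near $\Lambda\cup\Lambda'$. For small $\delta>0$, the intervals
$(\tau_{-\delta}\Lambda,\tau_\delta\Lambda)$ and
$(\tau_{-\delta}\Lambda',\tau_\delta\Lambda')$ contain $\Lambda$ and
$\Lambda'$, respectively, and so have a common element. Hence
$\tau_{-\delta}\Lambda\lle\tau_\delta\Lambda'$ and
$\tau_{-\delta}\Lambda'\lle\tau_\delta\Lambda$. Applying $\tau_{-3\delta}$
to the first relation and $\tau_{-\delta}$ to the second, we get
\begin{equation}
\label{Chain}
\Lambda^{-4\delta}=\tau_{-4\delta}\Lambda\lle\tau_{-2\delta}\Lambda'\lle\Lambda .
\end{equation}

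Since $\Lambda$ and $\Lambda'$ are distinct diffeomorphic closed
submanifolds, there is a point $q\in\Lambda\setminus\Lambda'$. Take $f\le 0$
with $f(q)<0$, so $C^1$-small and supported so near $q$ that the parts of
the graphs $\Lambda^{tf}$, $0\le t\le 1$, over its support lie in
$W\setminus\Lambda'$. The Hamiltonian $f(x)$ on $\Jet^1(\Lambda)$ moves
$\Lambda$ through these graphs. Cutting it off, we obtain a
contactomorphism $\phi$ of $Y$ that is the identity near $\Lambda'$ and takes
$\Lambda$ to $\Lambda^f$. For small $\delta$ it fixes
$\tau_{-2\delta}\Lambda'$, so applying it to the last relation
in~\eqref{Chain} gives
$\Lambda^{-4\delta}\lle\tau_{-2\delta}\Lambda'\lle\Lambda^f$.
\end{proof}

\section{Jet bundles and spherical cotangent bundles}
\label{Rigid}

\subsection{Saddle points of a discrete action}
All the rigidity needed for the theorems is contained in the following
statement about ordinary differential equations.

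\begin{lem}
\label{Saddle}
Let $H(t,x,p,u)$ be a function on $[0,1]\times\Jet^1(\R^N)$ such that
$$
0\le H\le C,\qquad |H_p|\le C,\qquad |H_u|\le C,\qquad |H_x|\le C(1+|p|)
$$
for a constant $C$. Then for every $q\in\R^N$, system~\eqref{Ham} has a
solution on $[0,1]$ with
$$
p(0)=0,\quad u(0)=0,\qquad x(1)=q,\quad u(1)\ge 0.
$$
\end{lem}

\begin{proof}
We may assume that $q=0$. Fix an integer $k>2C$ and put $h=1/k$. Let
$E=\R^{2Nk}$ have coordinates $x_i,p_i\in\R^N$, $1\le i\le k$. Set
$x_{k+1}=0$, $p_0=0$, $u_1=0$, and define functions on $E$ recursively by
\begin{equation}
\label{Rec}
u_{i+1}=u_i+\langle p_i,x_{i+1}-x_i\rangle+hH^i,\qquad 1\le i\le k.
\end{equation}
Here and below, the superscript $i$ means evaluation at $(ih,x_i,p_i,u_i)$.
The {\it discrete action\/} is
$$
S:=u_{k+1}=\sum_{i=1}^k\langle p_i,x_{i+1}-x_i\rangle+h\sum_{i=1}^k H^i .
$$

\smallskip
\noindent
{\it Step 1: the gradient.}
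The chain rule gives $\p S/\p p_i=\mu_i\xi_i$ and $\p S/\p x_i=\mu_i\eta_i$,
where $\mu_i=\prod_{j>i}(1+hH_u^j)\ge 2^{-k}$ and
$$
\xi_i=x_{i+1}-x_i+hH_p^i,\qquad
\eta_i=(1+hH_u^i)\,p_{i-1}-p_i+hH_x^i .
$$
The second formula yields
$(1-Ch)(1+|p_i|)\le(1+Ch)(1+|p_{i-1}|)+|\eta_i|$. As $Ch<1/2$, we have
\begin{equation}
\label{Est}
\begin{aligned}
|x_i|&\le |x_{i+1}|+Ch+|\xi_i|,\\
1+|p_i|&\le (1+4Ch)(1+|p_{i-1}|)+2|\eta_i|.
\end{aligned}
\end{equation}
Starting from $x_{k+1}=0$ and $p_0=0$, we see that the set
$\{|\nabla S|\le 1\}$ is bounded and hence compact.

\smallskip
\noindent
{\it Step 2: there is a critical point with $S\ge 0$.}
Consider the complementary subspaces
$$
E_0=\{x_i=0\text{ for all }i\},\qquad
E_-=\{p_i=x_i-x_{i+1}\text{ for all }i\}.
$$
Since $H\ge 0$, we have $S\ge 0$ on $E_0$. On $E_-$, the $p_i$ are linear
coordinates and $S\le C-\sum|p_i|^2$. So $S<0$ on the boundary of a large
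ball $D\subset E_-$ centred at the origin.

If there is no critical point in $\{S\ge 0\}$, then $|\nabla S|$ is bounded
away from zero on that set by Step~1. The flow of the bounded vector field
$-\nabla S/(1+|\nabla S|^2)$ then carries $D$ into $\{S<0\}$ in finite time,
while $\p D$ never leaves $\{S<0\}$. Thus $\p D$ is contractible in
$\{S<0\}\subset E\setminus E_0$. Projecting along $E_0$ contracts it in
$E_-\setminus\{0\}$, which is impossible.

\smallskip
\noindent
{\it Step 3: passing to the limit.}
At the critical point just found, $\xi_i=\eta_i=0$. Together
with~\eqref{Rec}, this means that
\begin{align*}
x_{i+1}-x_i&=-hH_p^i,\\
p_i-p_{i-1}&=h\,(H_x^i+H_u^i\,p_{i-1}),\\
u_{i+1}-u_i&=h\,(H^i-\langle p_i,H_p^i\rangle).
\end{align*}
By~\eqref{Est}, $|x_i|\le C$ and $1+|p_i|\le e^{4C}$. So all these increments
are $O(h)$, uniformly in $i$ and $k$, and the points $z_i=(x_i,p_i,u_i)$ lie
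in a compact set independent of $k$. Comparison with~\eqref{Ham} now shows
that
$$
z_{i+1}-z_i=hX_H(ih,z_i)+O(h^2),\qquad 1\le i<k.
$$
Let $z(t)$ be the polygonal path with $z(ih)=z_i$ that is constant on
$[0,h]$. These paths are bounded and Lipschitz uniformly in $k$ and satisfy
$z(t)=z(0)+\int_0^tX_H(s,z(s))\,ds+O(h)$. By the Arzel\`a--Ascoli theorem, a
subsequence converges uniformly to a solution of~\eqref{Ham}. It has the
required boundary values because $p_1=O(h)$, $u_1=0$, $x_k=O(h)$, and
$u_k=S+O(h)$ with $S\ge 0$.
\end{proof}

\subsection{The class of the zero section}
Let $L$ be a closed manifold. The next statement was obtained
in~\cite[Corollary~5.4]{ChNe1} from the theory of generating functions. We
deduce it from Lemma~\ref{Saddle} instead.

\begin{prop}
\label{Compare}
If $\Lambda^f\lle\Lambda^g$ in $\Jet^1(L)$, then $f\le g$.
\end{prop}

\begin{proof}
Subtracting the $1$-jet of $f$ is a contactomorphism, so let $f=0$. By
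Lemma~\ref{Ext}, the time-one map of a compactly supported Hamiltonian
$K\ge 0$ takes $\Lambda^0$ to $\Lambda^g$. Embed $L$ in some $\R^N$. Let
$\pi$ be the retraction of a tubular neighbourhood onto $L$, and let
$\chi\ge 0$ have compact support in that neighbourhood and equal $1$ on~$L$.
Define a Hamiltonian on $\Jet^1(\R^N)$ by
$$
H(t,x,p,u)=\chi(x)\,K\bigl(t,\pi(x),p|_{T_{\pi(x)}L},u\bigr).
$$
It satisfies the assumptions of Lemma~\ref{Saddle}, because $\chi$ and $K$
are compactly supported and $p|_{T_{\pi(x)}L}$ is linear in $p$ with
coefficients depending smoothly on~$x$.

Take local coordinates $(x',x'')$ on $\R^N$ with $L=\{x''=0\}$, and let
$(p',p'')$ be the dual coordinates. On $\{x''=0\}$ we have $H=K(t,x',p',u)$.
Hence $\dot x''=-H_{p''}=0$ there, and equations~\eqref{Ham} for $(x',p',u)$
are those of $K$. In other words, a trajectory of $H$ that meets the closed
submanifold $\{x\in L\}$ lies in it, and restricting $p$ to $TL$ turns it
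into a trajectory of~$K$.

For each $q\in L$, Lemma~\ref{Saddle} thus provides a trajectory of $K$ that
starts on $\Lambda^0$ and ends over $q$ with $u\ge 0$. Its endpoint belongs
to $\Lambda^g$, so $g(q)\ge 0$.
\end{proof}

\begin{thm}
\label{ThmJet}
For every closed manifold $L$, the Legendrian isotopy class of the zero
section of $\Jet^1(L)$ is a Hausdorff space in the interval topology.
\end{thm}

\begin{proof}
Otherwise, Lemma~\ref{Dent} with $W=\Jet^1(L)$ gives a function $f$ that is
negative somewhere and satisfies $\Lambda^{-\eps}\lle\Lambda^f$ for all
small $\eps>0$. By Proposition~\ref{Compare}, $f\ge-\eps$ for all such
$\eps$, a contradiction.
\end{proof}

\subsection{The class of the fibre}
Write $ST^*\R^n=\R^n\times S^{n-1}$, with the contact form
$\langle q,dy\rangle$ at the point $(y,q)$. Following~\cite{CFP,ChNe1}, we
identify it with $\Jet^1(S^{n-1})$ by the hodograph map
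$$
(y,q)\longmapsto
\bigl(q,\ \langle y,\cdot\rangle|_{T_qS^{n-1}},\ \langle y,q\rangle\bigr).
$$
This diffeomorphism pulls the standard contact form back to
$d\langle y,q\rangle-\langle y,dq\rangle=\langle q,dy\rangle$. It takes the
fibre over $y$ to the graph $\Lambda^{\langle y,\cdot\rangle}$.

\begin{thm}
\label{ThmFibre}
Let $\rho:\wt M\to M$ be a smooth covering, where $\wt M$ is an open subset
of\/ $\R^n$ and $n\ge 2$. Then the Legendrian isotopy class of a fibre of
$ST^*M$ is a Hausdorff space in the interval topology.
\end{thm}

\begin{proof}
Translating $\wt M$, we may assume that the fibre $F$ in question lies over
$\rho(0)$. Let $B\subset\wt M$ be an open ball centred at $0$ on which
$\rho$ is injective. The induced contact covering
$$
P:\ \Jet^1(S^{n-1})\supset ST^*\wt M\longrightarrow ST^*M
$$
identifies the neighbourhood $W=ST^*B$ of $\Lambda^0$ with a neighbourhood
of~$F$.

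Suppose that $\Leg(F)$ is not Hausdorff, and let $f$ be given by
Lemma~\ref{Dent}. For every small $\eps>0$, there is a non-negative isotopy
from $P(\Lambda^{-\eps})$ to $P(\Lambda^f)$. Continue it to $F$ by the
isotopy $P(\Lambda^{(1-t)f})$, which is non-negative because $f\le 0$. Now
lift the concatenation to $ST^*\wt M$, starting from $\Lambda^{-\eps}$.
Since $S^{n-1}$ is connected, the lifted isotopy ends at the fibre over a
single point $y$ with $\rho(y)=\rho(0)$.

Proposition~\ref{Compare} shows that $\langle y,q\rangle\ge-\eps$ for all
$q\in S^{n-1}$, that is, $|y|\le\eps$. If $\eps$ is less than the radius of
$B$, this forces $y=0$. By the uniqueness of lifts, the second half of the
lifted isotopy is then $\Lambda^{(1-t)f}$, so its first half leads from
$\Lambda^{-\eps}$ to $\Lambda^f$. Using Proposition~\ref{Compare} once more,
we get $f\ge-\eps$ for all small $\eps>0$, although $f$ is negative
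somewhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlAr}
S. Allais, P.-A. Arlove,
{\it Spectral selectors and contact orderability},
arXiv:2309.10578.

\bibitem{Br}
M. Brunella,
{\it On a theorem of Sikorav},
Enseign. Math. (2) {\bf 37} (1991), 83--87.

\bibitem{Ca}
J. D. Castillo Colmenares,
{\it Geometric and viscosity solutions for the Cauchy problem of first order},
arXiv:1611.10293.

\bibitem{Cha1}
M. Chaperon,
{\it Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 298} (1984), 293--296.

\bibitem{Cha2}
M. Chaperon,
{\it On generating families},
The Floer memorial volume, Progr. Math. {\bf 133}, Birkh\"auser, 1995, 283--296.

\bibitem{Che1}
Yu. V. Chekanov,
{\it Critical points of quasi-functions and generating families of Legendrian manifolds},
Funct. Anal. Appl. {\bf 30} (1996), 118--128.

\bibitem{Che2}
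Yu. V. Chekanov,
{\it Invariant Finsler metrics on the space of Lagrangian embeddings},
Math. Z. {\bf 234} (2000), 605--619.

\bibitem{ChNe1}
V. Chernov, S. Nemirovski,
{\it Legendrian links, causality, and the Low conjecture},
Geom. Funct. Anal. {\bf 19} (2010), 1320--1333.

\bibitem{ChNe3}
V. Chernov, S. Nemirovski,
{\it Interval topology in contact geometry},
Commun. Contemp. Math. {\bf 22} (2020); arXiv:1810.01642.

\bibitem{CFP}
V. Colin, E. Ferrand, P. Pushkar,
{\it Positive isotopies of Legendrian submanifolds and applications},
Int. Math. Res. Not. IMRN (2017), 6231--6254.

\bibitem{Ge}
H. Geiges,
{\it An introduction to contact topology},
Cambridge University Press, 2008.

\bibitem{Na}
L. Nakamura,
{\it A new metric on the contactomorphism group of orderable contact manifolds},
arXiv:2307.10905.

\bibitem{Ra}
P. H. Rabinowitz,
{\it Minimax methods in critical point theory with applications to differential equations},
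CBMS Regional Conf. Ser. in Math. {\bf 65}, Amer. Math. Soc., 1986.

\bibitem{RoZh}
D. Rosen, J. Zhang,
{\it Chekanov's dichotomy in contact topology},
Math. Res. Lett. {\bf 27} (2020), 1165--1193.

\bibitem{Th}
D. Th\'eret,
{\it A complete proof of Viterbo's uniqueness theorem on generating functions},
Topology Appl. {\bf 96} (1999), 249--266.

\bibitem{VBS}
M. Vermeeren, A. Bravetti, M. Seri,
{\it Contact variational integrators},
J. Phys. A {\bf 52} (2019), 445206.

\bibitem{Vi}
C. Viterbo,
{\it Symplectic topology as the geometry of generating functions},
Math. Ann. {\bf 292} (1992), 685--710.

\end{thebibliography}

\end{document}
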